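\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Steinhaus's Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a sequence of points in $[0,1)^d$ \emph{piercing} if, for every $n$ up to its length, the cube can be tiled by $n$ boxes of volume $1/n$, each holding exactly one of the first $n$ points. For $d=1$ this is the setting of a problem of Steinhaus from 1958, and a piercing sequence has at most $17$ terms. Anholcer, Bosek, Grytczuk, Gutowski, Przyby{\l}o, Pyzik and Zaj\k{a}c asked whether the length is unbounded for $d=2$.

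We construct an \emph{infinite} piercing sequence in every dimension $d\geq2$, with tiles of aspect ratio below $5$. We also classify the possible tile shapes up to constant factors: sides of prescribed nonincreasing orders $w_1(n),\dots,w_d(n)$, with product $1/n$, can be realized if and only if every $w_i(n)$ is at least a constant times $(\ln n)/n$. In contrast, the negative answer persists in every dimension when the tiles must be close to homothets of one convex body. Finally, in each dimension there is a sequence whose first $(e+o(1))m^d$ terms meet all cells of the $m\times\dots\times m$ grid, and $e$ cannot be replaced by anything below an explicit constant that tends to $2$ as $d\to\infty$.
\end{abstract}

\section{Introduction}

Steinhaus~\cite{Steinhaus} asked how many points can be placed in $[0,1)$, one after another, so that the first two lie in different halves, the first three in different thirds, and so on. Schinzel showed that the process must stop (see~\cite{Steinhaus}). Berlekamp and Graham~\cite{BG} and Warmus~\cite{Warmus} proved that $17$ points is the maximum. Later work has concentrated on the interval with extra points allowed~\cite{ABG,BG,Konyagin}. Anholcer et al.~\cite{ABG} close their paper by asking whether the obstruction is still there in the plane.

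To state the question, let a \emph{box} be a product of half-open intervals. A sequence $X=(x_1,x_2,\dots)$ in $[0,1)^d$ is \emph{piercing} if for each $n$ up to its length there is a partition $\T_n$ of the cube into $n$ boxes of volume $1/n$, called \emph{tiles}, each containing exactly one of $x_1,\dots,x_n$. The tiles may be redrawn at every step, but the points never move. The question of~\cite{ABG} is whether piercing sequences in the square can be arbitrarily long. We show that the bound on the length is special to dimension one.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there is an infinite piercing sequence in $[0,1)^d$. Its tilings can be chosen so that in every tile the longest side is less than $5$ times the shortest side.
\end{theorem}

The sequence is explicit. It lists the dyadic rational points translated by $(\frac13,\dots,\frac13)$ modulo~$1$, and all the work is in choosing their order.

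Tiling the square by vertical strips of size $\frac1n\times1$ gives back the original problem. So somewhere between strips and nearly square tiles the answer changes, and we can say where. A \emph{profile} is a tuple of nonincreasing functions $w_1,\dots,w_d\colon\mathbb{N}\to(0,1]$ with $w_1(n)\cdots w_d(n)=1/n$. It is \emph{realizable} if there are an infinite piercing sequence, tilings $\T_n$ for it, and a constant $C$ such that the $i$-th side of every tile of $\T_n$ lies between $w_i(n)/C$ and $Cw_i(n)$.

\begin{theorem}\label{thm:shapes}
Let $d\geq2$. A profile is realizable if and only if there is $c>0$ such that $w_i(n)\geq c\,\frac{\ln n}{n}$ for all $i$ and $n$.
\end{theorem}

Necessity follows from Schmidt's bound on the discrepancy of sequences~\cite{Schmidt}. The content of the theorem is that this is the only obstruction. In particular, Steinhaus's strips fail by just a logarithmic factor.

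The tiles in Theorem~\ref{thm:main} do not all have the same shape, and this cannot be avoided. Let $K\subset\R^d$ be a convex body of volume $1$ with the origin in its interior. A partition of a cube into $n$ measurable parts of equal volume $h^d$ is \emph{$\eps$-close to $K$} if all but at most $\eps n$ parts $T$ satisfy
\begin{equation}\label{eq:close}
y+(1-\eps)hK\subseteq T\subseteq y+(1+\eps)hK\qquad\text{for some }y=y(T).
\end{equation}

\begin{theorem}\label{thm:rigid}
For every $d\geq1$ and every $K$ as above there is $\eps>0$ such that the following holds for all large $N$. There are no points $x_1,\dots,x_N\in[0,1)^d$ such that, for every $n\in[N/2,N]$, the points $x_1,\dots,x_n$ lie in different parts of a partition of $[0,1)^d$ into $n$ parts that is $\eps$-close to $K$.
\end{theorem}

Taking a cube for $K$, we see that the number $5$ in Theorem~\ref{thm:main} cannot be replaced by a number close to $1$. For $d=1$ we recover the negative answer to Steinhaus's question.

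When the tiles are prescribed cubes, one can still ask how many points are needed. Extending the terminology of~\cite{ABG}, call an infinite sequence \emph{$f$-piercing} if, for every $m$, its first $f(m)$ terms meet all the $m^d$ \emph{grid cubes of order $m$}, that is, the cubes $\prod_i[\frac{b_i}m,\frac{b_i+1}m)$ with integers $0\leq b_i<m$. Call it \emph{strongly $f$-piercing} if these terms meet every cube $y+[0,\frac1m)^d$ contained in $[0,1)^d$. For $d=1$ the least possible growth is $f(m)\sim m/\ln2$. This was shown by de Bruijn and Erd\H{o}s~\cite{dBE} for the strong notion, and by Anholcer et al.~\cite{ABG} for the weak one. Put
\[
\lambda_d=\Big(1-\int_{2^{-d}}^1\big(2-t^{-1/d}\big)^d\,dt\Big)^{-1}.
\]
Then $\lambda_1=\frac1{\ln2}$ and $\lambda_2=\frac1{2-2\ln2}\approx1.63$. Since the integrand tends to $t$, we have $\lambda_d\to2$ as $d\to\infty$.

\begin{theorem}\label{thm:grid}
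For every $d\geq1$ there is a strongly $f$-piercing sequence in $[0,1)^d$ with $f(m)=em^d+o(m^d)$. If there is an $f$-piercing sequence in $[0,1)^d$ with $f(m)=\gamma m^d+o(m^d)$, then $\gamma\geq\lambda_d$.
\end{theorem}

Up to boundary effects, the strong notion is that of a low-dispersion sequence in the maximum metric. The earlier bounds known to us are Niederreiter's construction, which gives $\gamma=(1/\ln2)^d$, and a lower bound of Larcher, which tends to $1$ as $d$ grows; see~\cite[Chapter~6]{Niederreiter}. Theorem~\ref{thm:grid} does not determine the optimal constant for $d\geq2$.

Section~\ref{sec:trees} contains the construction behind Theorems~\ref{thm:main} and~\ref{thm:shapes}. Sections~\ref{sec:fourier} and~\ref{sec:cubes} prepare Theorems~\ref{thm:rigid} and~\ref{thm:grid}, respectively. The proofs are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:final} lists open problems.

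Piercing sequences also have a meaning in numerical integration: they are samples that are exactly stratified wherever one stops. The progressive sequences of Christensen, Kensler and Kilpatrick~\cite{CKK} are stratified at special sample sizes, such as powers of four. Keros, Divakaran and Subr~\cite{KDS} stratify a sample of any given size by recursively cutting a box with $m$ points in the ratio $\lceil m/2\rceil:\lfloor m/2\rfloor$. They note that this gives sample sets rather than sequences. We use their cutting rule, together with the insertion order of van der Corput~\cite{vdC}. The new point is that the cuts can be oriented so that one fixed sequence serves all $n$. The proof of Theorem~\ref{thm:rigid} combines the Fourier description of translational tilings~\cite{Kolountzakis} with averaging over dilations, a standard device in discrepancy theory~\cite{BC}. The constant $e$ in Theorem~\ref{thm:grid} arises as in randomized online bidding~\cite{CKNY}. For recent work on the related one-dimensional problems of de Bruijn and Erd\H{o}s, see~\cite{BBF,Korsky}.

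\section{Piercing sequences via binary trees}\label{sec:trees}

Throughout this section $d\geq2$. A \emph{schedule} is a sequence $r_0,r_1,\dots$ of directions from $\{1,\dots,d\}$. Let $a_i(k)$ be the number of indices $l<k$ with $r_l=i$. Let $\Gamma_k$ be the grid that divides $[0,1)^d$ into $2^k$ \emph{cells} with sides $2^{-a_1(k)},\dots,2^{-a_d(k)}$. Thus $\Gamma_{k+1}$ arises from $\Gamma_k$ by halving every cell in direction $r_k$. Put
\[
P_k=\big\{x\in[0,1)^d:\ \text{the $i$-th coordinate of $x$ lies in }\tfrac13+2^{-a_i(k)}\Z\text{ for all }i\big\}.
\]
Then $P_k\subset P_{k+1}$, and $P_k$ has one point in each cell of $\Gamma_k$. In coordinate $i$, the relative position of this point in its cell is the fractional part of $2^{a_i(k)}/3$, so it is $\frac13$ or $\frac23$. It is the same for all cells.

A schedule is \emph{admissible} if for some integer $k_0\geq5$ it begins with $k_0$ repetitions of $1,2,\dots,d$, and
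\begin{equation}\label{eq:adm}
16\,a_i(k)\leq2^{k-a_i(k)}\qquad\text{for all $i$ and all }k\geq dk_0.
\end{equation}

\begin{proposition}\label{prop:construction}
For every admissible schedule, the set $\bigcup_kP_k$ can be ordered into a piercing sequence. For $2^k\leq n<2^{k+1}$, each tile of $\T_n$ has sides $c_1\ell_1,\dots,c_d\ell_d$, where $\ell_1,\dots,\ell_d$ are the sides of a cell of $\Gamma_k$ or $\Gamma_{k+1}$, and all the numbers $c_i$, $1/c_i$ and $c_i/c_{i'}$ are less than $\frac52$.
\end{proposition}

The idea is as follows. While $P_k$ grows into $P_{k+1}$, we keep the two halves of every block of a binary tree balanced to within one point. Such an imbalance forces a cut to move. On the interval, each level of the tree can contribute a constant fraction of a cell to this movement. In higher dimension a cut has large area, so the contributions decay geometrically. Each point has room $\frac23$ on one side and $\frac13$ on the other, and we distribute the contributions between the two sides.

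\begin{proof}
The first $2^k$ terms of the sequence will be the points of $P_k$. Fix $k$ and write $a_i=a_i(k)$. We have to order $P_{k+1}\setminus P_k$ and define $\T_n$ for $2^k\leq n<2^{k+1}$. Every point will lie in the interior of its tile, so conventions about boundaries play no role.

\medskip\noindent\emph{Normalization.}
Permute the coordinates so that $r_k=d$ and $a_1\geq\dots\geq a_{d-1}$. Rescale so that the cells of $\Gamma_k$ are unit cubes. After reflecting some coordinates, the point of $P_k$ in each cell (its \emph{old} point) has relative position $(\frac23,\dots,\frac23,\frac13)$. The point of $P_{k+1}\setminus P_k$ in that cell (its \emph{new} point) then has relative position $(\frac23,\dots,\frac23,\frac56)$.

\medskip\noindent\emph{The tree.}
List the $k$ pairs $(q,i)$ with $1\leq i\leq d$ and $1\leq q\leq a_i$ in lexicographic order. Let $j(q,i)\in\{1,\dots,k\}$ be the position of $(q,i)$ in this list. We have
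\begin{equation}\label{eq:low}
j(q,i)=(q-1)d+i\qquad\text{for }q\leq k_0 .
\end{equation}
Indeed, if $k\geq dk_0$, then every $a_i$ is at least $k_0$. If $k<dk_0$, then $k_0\geq a_1\geq\dots\geq a_d\geq a_1-1$. In both cases no pair is skipped before $(q,i)$. For arbitrary $q$, counting the earlier pairs in the other directions gives
\begin{equation}\label{eq:high}
j(q,i)-q\ \geq\ \sum_{i'\neq i}\min(a_{i'},q-1)\ \geq\ \min(q-1,\,k-a_i).
\end{equation}

The \emph{blocks} of level $0$ are the cells. For $j=j(q,i)$, the blocks of level $j$ are obtained by gluing the blocks of level $j-1$ in consecutive pairs along direction $i$. Such a block consists of $2^j$ cells, has length $2^q$ in direction $i$, and has a \emph{lower} and an \emph{upper} half. The only block of level $k$ is the whole domain.

We declare the lower half to be \emph{preferred} on all levels except $d$ and $d+1$, where the upper half is preferred. By~\eqref{eq:low}, the two exceptional levels, when they exist, belong to the pairs $(1,d)$ and $(2,1)$.

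\medskip\noindent\emph{The order of the new points.}
To find the next term, start from the whole domain. Repeatedly pass to the half containing fewer of the points chosen so far, taking the preferred half in case of a tie. If some new point of a block is unused, then the same is true of the half to which we pass. So we arrive at a cell whose new point is unused, and we take that point.

Now fix $n$ with $2^k\leq n<2^{k+1}$, and let $m(B)$ be the number of points among $x_1,\dots,x_n$ in a block $B$. If $B$ has level $j\geq1$, then $m(B)\geq2^j$. By our rule, the preferred half of $B$ contains $\lceil m(B)/2\rceil$ of these points.

\medskip\noindent\emph{The tiling.}
We assign a box $R(B)$ to each block $B$, from the top level down. The whole domain is assigned to itself. If $B$ has level $j(q,i)$, lower half $B^-$ and upper half $B^+$, we cut $R(B)$ perpendicularly to direction $i$ into a lower box $R(B^-)$ and an upper box $R(B^+)$, with volumes in the ratio $m(B^-):m(B^+)$. Thus $R(B)$ occupies the fraction $m(B)/n$ of the domain.

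For a cell $B$ with $m(B)=1$, the box $R(B)$ is a tile. For a cell with $m(B)=2$, we halve $R(B)$ in direction $d$ and obtain two tiles. This gives $n$ tiles of equal volume.

\medskip\noindent\emph{How far the faces move.}
The \emph{shift} of a face of $R(B)$ is its coordinate minus the coordinate of the corresponding face of $B$. Let $B$ have level $j=j(q,i)$. Let $\sigma^-$ and $\sigma^+$ be the shifts of the lower and upper faces of $R(B)$ in direction $i$, and put $p=m(B^-)/m(B)$. The cut made in $R(B)$ has shift
\[
(1-p)\sigma^-+p\,\sigma^++\big(p-\tfrac12\big)2^q .
\]
Call the last term the \emph{push} of $B$. It is zero when $m(B)$ is even. When $m(B)$ is odd, the push is negative on levels $d$ and $d+1$ and positive on the other levels, and its absolute value is
\begin{equation}\label{eq:push}
\frac{2^{q-1}}{m(B)}\leq\frac{2^{q-1}}{2^j+1}.
\end{equation}
The first two terms form a convex combination of earlier shifts. Hence, along the path from the whole domain to a given cell, each shift in direction $i$ is at most the sum of the preceding positive pushes in that direction. Likewise, it is at least the sum of the preceding negative ones.

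For $q\leq k_0$, the bound in~\eqref{eq:push} is less than $2^{-(q-1)(d-1)-i}\leq2^{1-q-i}$, by~\eqref{eq:low}. Levels with $q>k_0$ occur only when $k\geq dk_0$. By~\eqref{eq:high} and~\eqref{eq:adm}, their total contribution in direction $i$ is at most
\[
\sum_{q=k_0+1}^{a_i}\max\big(2^{-q},\,2^{a_i-k-1}\big)\leq2^{-k_0}+a_i2^{a_i-k-1}\leq\frac1{16}.
\]
In direction $1$ we use~\eqref{eq:push} directly for $q=1$ and $q=2$, and in direction $d$ for $q=1$. This gives the following bounds on the shifts.
\[
\begin{array}{c|c|l}
\text{direction}&\text{lower bound}&\text{upper bound}\\[2pt]\hline
i=1&-\frac29&\rule{0pt}{14pt}\frac13+\sum_{q\geq3}2^{-q}+\frac1{16}=\frac{31}{48}\\[5pt]
1<i<d&0&\sum_{q\geq1}2^{1-q-i}+\frac1{16}\leq\frac9{16}\\[5pt]
i=d&-\frac15&\sum_{q\geq2}2^{1-q-d}+\frac1{16}\leq\frac5{16}
\end{array}
\]

\medskip\noindent\emph{Every point lies in its tile.}
Fix a cell $B$ and use coordinates in which $B$ is the unit cube. In a direction $i<d$, all shifts lie strictly between $-\frac13$ and $\frac23$. So $\frac23$ is an interior point of the corresponding side of $R(B)$.

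In direction $d$, the side of $R(B)$ has endpoints $\sigma^-$ and $1+\sigma^+$, where
\[
\sigma^-\leq\tfrac5{16}<\tfrac13<\tfrac45\leq1+\sigma^+.
\]
So the old point is interior to $R(B)$, which settles the case $m(B)=1$.

Let $m(B)=2$. The cut on level $d$ is the last cut of the tree in direction $d$, and it is the only one in that direction that can have negative shift. Hence at most one of $\sigma^-,\sigma^+$ is negative. The halving cut, at $\frac12+\frac12(\sigma^-+\sigma^+)$, therefore lies in
\[
\big[\tfrac25,\tfrac{13}{16}\big]\subset\big(\tfrac13,\tfrac56\big),
\]
and it separates the old point from the new one.

It remains to check that $1+\sigma^+>\frac56$. If $\sigma^+<0$, then $B$ lies in the lower half of a block $B'$ of level $d$ with $m(B')$ odd. That half has $2^{d-1}$ cells and contains the new point of $B$, so it holds at least $2^{d-1}+1$ points. The upper half holds one more, and so $m(B')\geq2^d+3\geq7$. By~\eqref{eq:push} we get $1+\sigma^+\geq\frac67>\frac56$.

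Thus the $n$ points lie in $n$ different tiles.

\medskip\noindent\emph{The sides.}
For a cell $B$, the $i$-th side of $R(B)$ is a product with one factor for each level $j=j(q,i)$. This factor is $2p$ or $2(1-p)$, with $p$ as above. It equals $1$, or $1\pm1/m$ with $m\geq2^j+1$, so it lies between $(1+2^{-j})^{-1}$ and $1+2^{-j}$. Different directions use different levels, and
\[
\prod_{j\geq1}(1+2^{-j})<\tfrac32e^{1/2}<\tfrac52 .
\]
This proves the claim on the sides.
\end{proof}

\begin{example}
Take $d=2$ and the schedule $1,2,1,2,\dots$. The first eight points, multiplied by $12$, are
\[
(4,4),\ (10,4),\ (4,10),\ (10,10),\ (1,4),\ (7,4),\ (1,10),\ (7,10).
\]
The tiling $\T_7$ begins with the vertical cut at $\frac47$. The left part is cut horizontally at $\frac12$, and both pieces are cut vertically at $\frac27$. The right part is cut horizontally at $\frac23$, and its lower piece is cut vertically at $\frac{11}{14}$.
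\end{example}

\section{Tiles of one shape and the Fourier transform}\label{sec:fourier}

Fix $K$ as in Theorem~\ref{thm:rigid}. In a partition that is $\eps$-close to $K$, call the parts satisfying~\eqref{eq:close} \emph{regular}, and fix a \emph{centre} $y(T)$ for each of them. We work in the cube $\Omega=[0,N^{1/d})^d$ of volume $N$, and write $|\cdot|$ for volume. A partition of $\Omega$ into $n$ parts then has scale $h_n=(N/n)^{1/d}$.

The centres of a single tiling can avoid most of $\Omega$. The next lemma says that this cannot happen for a whole range of scales at once.

\begin{lemma}\label{lem:centres}
Let $\frac12\leq s<t\leq1$ and $r,\eta>0$. The following holds for every sufficiently small $\eps>0$ and all $N\geq N_0(\eps)$. For each integer $n\in[sN,tN]$, let $Y_n$ be the set of centres of a partition of $\Omega$ into $n$ parts that is $\eps$-close to $K$. If a measurable set $G\subseteq\Omega$ has distance at least $r$ from every $Y_n$, then $|G|\leq\eta N$.
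\end{lemma}

\begin{proof}
Let $\psi\geq0$ be a smooth even function with integral $1$, supported in the ball of radius $r/3$. Below, $C$ denotes constants that depend only on $K$ and $\psi$, and we assume $\eps\leq\frac12$. Put
\[
g=1_G,\qquad\kappa_n=h_n^{-d}\,1_{h_nK},\qquad\nu_n=h_n^d\sum_{y\in Y_n}\delta_y-1_\Omega\,dx .
\]
We have $1\leq h_n\leq2$, and the sets $y+\frac12K$ with $y\in Y_n$ are disjoint subsets of $\Omega$. Hence $\nu_n*\psi$ and $\nu_n*\kappa_n$ are bounded by $C$ and vanish outside the $C$-neighbourhood of $\Omega$.

Next, $\nu_n*\kappa_n=\sum_{y\in Y_n}1_{y+h_nK}-1_\Omega*\kappa_n$. We compare each $y+h_nK$ with its regular part, and $1_\Omega*\kappa_n$ with $1_\Omega$. The parts that are not regular have total volume at most $\eps N$, so
\[
\|\nu_n*\kappa_n\|_1\leq\big((1+\eps)^d-(1-\eps)^d\big)N+\eps N+CN^{1-1/d}.
\]
For large $N$ we therefore have
\begin{equation}\label{eq:L2}
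\|g\|_2^2\leq N,\qquad\|\nu_n*\psi\|_2^2\leq CN,\qquad\|\nu_n*\kappa_n\|_2^2\leq C\eps N .
\end{equation}

The function $g*\psi*\psi$ vanishes on $Y_n$, and its integral over $\Omega$ is $|G|-o(N)$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
|G|-o(N)=\Big|\int g*\psi*\psi\;d\nu_n\Big|\leq\int_{\R^d}|\hat g|\,|\hat\psi|^2\,|\hat\nu_n|\,d\xi .
\end{equation}
Let $\Phi$ be the Fourier transform of $1_K$, so that $\hat\kappa_n(\xi)=\Phi(h_n\xi)$. For $R,\lambda>0$, put
\[
E_n=\{\xi:\ |\xi|\leq R,\ |\Phi(h_n\xi)|\leq\lambda\}.
\]
Split the last integral in~\eqref{eq:planch} into the region $|\xi|>R$, the set $E_n$, and the rest. On the rest we have $|\hat\nu_n|\leq\lambda^{-1}|\hat\nu_n\hat\kappa_n|$. Since $|\hat\psi|\leq1$, the Cauchy--Schwarz inequality and~\eqref{eq:L2} give
\begin{equation}\label{eq:three}
|G|\leq CN\sup_{|\xi|>R}|\hat\psi(\xi)|+C\sqrt N\,\|\hat g\,1_{E_n}\|_2+C\lambda^{-1}\sqrt\eps\,N+o(N).
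\end{equation}
Choose $R$ so that the first term is at most $\eta N/4$.

We claim that for every $\theta>0$ there is $\lambda>0$ such that, for large $N$, each $\xi$ belongs to $E_n$ for at most a fraction $\theta$ of the integers $n\in[sN,tN]$. To see this, consider the continuous function
\[
F_\lambda(\xi,u)=\max\big(0,\ 2-\lambda^{-1}|\Phi(u^{-1/d}\xi)|\big),\qquad|\xi|\leq R,\quad s\leq u\leq t .
\]
For fixed $\xi$, the function $h\mapsto\Phi(h\xi)$ is entire and equals $1$ at $h=0$. So it has finitely many zeros in $[1,2]$, and $\int_s^tF_\lambda(\xi,u)\,du$ decreases to $0$ as $\lambda\downarrow0$. By Dini's theorem the convergence is uniform in $\xi$. For fixed $\lambda$, the Riemann sums at the points $u=n/N$ converge to this integral uniformly in $\xi$. Since $F_\lambda(\xi,n/N)\geq1$ whenever $\xi\in E_n$, the claim follows.

Averaging over $n$, we find some $n$ with $\|\hat g\,1_{E_n}\|_2^2\leq\theta N$. For small $\theta$, the second term of~\eqref{eq:three} is at most $\eta N/4$ for this $n$. Now $\lambda$ is fixed, and the last two terms are at most $\eta N/4$ each when $\eps$ is small and $N$ is large.
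\end{proof}

\section{Strongly piercing sequences and shrinking cubes}\label{sec:cubes}

We begin with the construction for Theorem~\ref{thm:grid}. It sweeps through the cube again and again, laying down a grid whose mesh shrinks gradually.

\begin{lemma}\label{lem:sweep}
For every $d\geq1$ there is a strongly $f$-piercing sequence with $f(m)=em^d+o(m^d)$.
\end{lemma}

\begin{proof}
Put $z_0=0$, $m_j=\lceil e^{z_j/d}\rceil$ and $z_{j+1}=z_j+1/m_j$. Then $z_j\to\infty$ and $z_{j+1}-z_j\to0$. List the layers
\[
L_j=\Big\{\Big(z_j\bmod1,\ \frac{b_2}{m_j},\dots,\frac{b_d}{m_j}\Big):\ b_i\in\Z,\ 0\leq b_i<m_j\Big\}
\]
one after another. The size of $L_j$ is $m_j^d(z_{j+1}-z_j)=(1+o(1))(e^{z_{j+1}}-e^{z_j})$. So $L_0,\dots,L_J$ contribute $(1+o(1))e^{z_J}$ terms.

Given $m$, let $I$ be the first index with $z_I\geq d\ln m$, and let $J$ be the first index with $z_J\geq z_I+1$. Then $e^{z_J}=(e+o(1))m^d$, and $m_j\geq m$ for $j\geq I$.

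Consider a cube $y+[0,\frac1m)^d\subseteq[0,1)^d$. Choose $u\in[z_I,z_I+1)$ congruent modulo $1$ to the first coordinate of $y$. The first $j$ with $z_j\geq u$ satisfies $I\leq j\leq J$ and $z_j<u+\frac1m$. As $m_j\geq m$, the layer $L_j$ meets the cube.
\end{proof}

The lower bound rests on the observation that a point is largely redundant when it arrives, because earlier points already meet most of the cubes containing it.

\begin{lemma}\label{lem:shrink}
Let $0<h\leq H\leq2h$, and let $S$ be a finite set that meets every closed axis-parallel cube of side $H$ in $[-h,h]^d$. Then the set of $y\in[-h,0]^d$ for which $y+[0,h]^d$ meets $S$ has volume at least $(2h-H)^d$.
\end{lemma}

\begin{proof}
We may assume that $S\subset[-h,h]^d$. For $0\leq j\leq d$, let $V_j$ be the volume of the set of those $y$ for which the box $y+[0,h]^j\times[0,H]^{d-j}$ lies in $[-h,h]^d$ and meets $S$. Then $V_0=(2h-H)^d$, so it suffices to show that $V_j\geq V_{j-1}$.

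Fix all coordinates of $y$ except the $j$-th. Let $S'$ be the set of $j$-th coordinates of those points of $S$ whose other coordinates lie in the corresponding sides of the box. Let $\alpha$ be the largest nonpositive element of $S'\cup\{-h\}$, and let $\beta$ be the smallest nonnegative element of $S'\cup\{h\}$.

For $h\leq\ell\leq2h$, every closed interval of length $\ell$ in $[-h,h]$ contains $0$. Apart from finitely many positions, such an interval misses $S'$ exactly when it lies in $(\alpha,\beta)$. So the positions in which it meets $S'$ have measure
\[
2h-\ell-\max(0,\beta-\alpha-\ell)=\min(2h-\ell,\ 2h-\beta+\alpha).
\]
This is at least as large for $\ell=h$ as for $\ell=H$. Integrating over the other coordinates completes the proof.
\end{proof}

To pass from grid cubes to arbitrary cubes we need a $d$-dimensional substitute for the Farey fraction lemma of~\cite{ABG}. Write $\|u\|$ for the distance from a real number $u$ to the nearest integer.

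\begin{lemma}\label{lem:farey}
For every $\theta\in(0,1)$ there are a finite set $A\subset\Z^d\setminus\{0\}$ and $C>0$ such that the following holds for all small $h$. If $y+[0,h)^d\subseteq[0,1)^d$ and $\|k\cdot y\|\geq Ch$ for all $k\in A$, then $y+[0,h)^d$ contains a grid cube of some order $m$ with $\frac{1+\theta}h\leq m\leq\frac{1+2\theta}h$.
\end{lemma}

\begin{proof}
Let $M$ be the set of integers $m$ in the stated range. For small $h$ it has at least $\theta/(2h)$ elements. It suffices to find $m\in M$ with $my\in(1-\theta,1)^d$ modulo $1$. Indeed, the numbers $b_i=\lceil my_i\rceil$ then satisfy
\[
y_i\leq\frac{b_i}m,\qquad\frac{b_i+1}m<y_i+\frac{1+\theta}m\leq y_i+h.
\]
By the Weierstrass approximation theorem, there is a real trigonometric polynomial $F$ on $\R^d/\Z^d$ that has positive mean and is nonpositive outside $(1-\theta,1)^d$. Let $A$ contain all its nonzero frequencies. Summing geometric series gives
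\[
\frac1{\#M}\sum_{m\in M}F(my)\geq\hat F(0)-\sum_{k\in A}\frac{|\hat F(k)|}{2\,\#M\,\|k\cdot y\|}\geq\hat F(0)-\frac1{\theta C}\sum_{k\in A}|\hat F(k)| .
\]
This is positive when $C$ is large, so $F(my)>0$ for some $m\in M$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the periodic schedule $1,2,\dots,d,1,2,\dots,d,\dots$. For $k\geq8d$, the number $b=k-a_i(k)$ satisfies $b\geq8$ and $a_i(k)\leq b+1$. Since $16(b+1)\leq2^b$ for $b\geq8$, the schedule is admissible with $k_0=8$. Any two sides of a cell of any $\Gamma_k$ have ratio at most $2$. By Proposition~\ref{prop:construction}, any two sides of a tile have ratio less than $2\cdot\frac52=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
For necessity we use Schmidt's theorem~\cite{Schmidt}: there is an absolute constant $c_0>0$ such that, for any $u_1,\dots,u_N\in[0,1)$, some $n\leq N$ and $t\in[0,1]$ satisfy
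\begin{equation}\label{eq:schmidt}
\big|\#\{l\leq n:\ u_l<t\}-nt\big|\geq c_0\ln N .
\end{equation}
Apply this to the $i$-th coordinates of a sequence that realizes the profile with constant $C$. Consider the hyperplane on which the $i$-th coordinate equals $t$. A tile of $\T_n$ lying on one side of it contributes zero to the difference in~\eqref{eq:schmidt}. A tile that it cuts contributes at most $1$ in absolute value. The cut tiles lie in a slab of width $2Cw_i(n)$, so there are at most $2Cnw_i(n)$ of them. The function $nw_i(n)=1/\prod_{i'\neq i}w_{i'}(n)$ is nondecreasing. Therefore $2CNw_i(N)\geq c_0\ln N$ for every $N$.

For sufficiency, put $\alpha_i(k)=-\log_2w_i(2^k)$. These functions are nondecreasing, vanish at $0$, and have sum $k$. In particular, their increments lie in $[0,1]$. By hypothesis there is $c'>0$ such that
\[
2^{k-\alpha_i(k)}\geq c'(k+1)\qquad\text{for all $i$ and all }k\geq0.
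\]

We round the $\alpha_i$ to integers greedily, as in the chairman assignment problem~\cite{Tijdeman}. Start with $b_i(0)=0$. In step $k$, choose a direction $i$ maximizing $\alpha_i(k+1)-b_i(k)$, and increase only that $b_i$ by one. These differences have sum $1$, so the chosen one is positive. By induction $b_i(k)<\alpha_i(k)+1$ for all $i$. Since both families have sum $k$, we also get $b_i(k)>\alpha_i(k)-d$.

Let the schedule consist of $k_0$ repetitions of $1,\dots,d$, followed by the directions just chosen. For $k'=dk_0+k$ we have $a_i(k')=k_0+b_i(k)$. Hence
\[
16\,a_i(k')\leq16k_0(k+1),\qquad2^{k'-a_i(k')}\geq2^{k_0+k-b_i(k)}\geq2^{k_0-1}c'(k+1).
\]
So the schedule is admissible when $k_0$ is large. For this fixed $k_0$, the differences $a_i(k)-\alpha_i(k)$ are bounded. For $2^k\leq n<2^{k+1}$ we have $2^{-\alpha_i(k)-1}\leq w_i(n)\leq2^{-\alpha_i(k)}$. Thus Proposition~\ref{prop:construction} realizes the profile.
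\end{proof}

The extreme case of Theorem~\ref{thm:shapes} interpolates between the interval and the square. Let $N(m)$ be the greatest length of a piercing sequence in the square whose tilings can be chosen so that every vertical line meets at most $m$ tiles. Then $N(1)=17$.

\begin{corollary}
We have $\ln N(m)=\Theta(m)$.
\end{corollary}

\begin{proof}
The argument with~\eqref{eq:schmidt} gives $m\geq c_0\ln N(m)$. Conversely, the profile $w_1(n)=\frac{1+\ln n}n$, $w_2(n)=\frac1{1+\ln n}$ is realizable. In its tilings a vertical line meets at most $C(1+\ln n)$ tiles of $\T_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $B\subseteq K$ be a ball of radius $\rho$ centred at the origin. Fix $\delta\in(0,\frac16]$ so small that $-13\delta K\subseteq(1-3\delta)K$, and let $\eps\leq\delta/2$. Suppose that points $x_1,\dots,x_N$ and partitions $\T_n$ as in the statement exist, and rescale the cube to $\Omega$. For $(1-3\delta)N\leq n\leq N$, each regular part $T$ of $\T_n$ satisfies
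\begin{equation}\label{eq:sandwich}
y(T)+(1-\delta)K\subseteq T\subseteq y(T)+(1+8\delta)K .
\end{equation}
Let $P=\{x_l:l\leq(1-2\delta)N\}$ and $P'=\{x_l:l\leq(1-\delta)N\}$, and define
\begin{align*}
G_1&=\{y\in\Omega:\ y+(1+9\delta)K\text{ contains no point of }P\},\\
G_2&=\{y\in\Omega:\ y+(1-2\delta)K\text{ contains at least two points of }P'\}.
\end{align*}

For $(1-3\delta)N\leq n\leq(1-2\delta)N$, every part of $\T_n$ contains a point of $P$. By~\eqref{eq:sandwich} and convexity, $G_1$ has distance at least $\delta\rho$ from all centres of these partitions. For $(1-\delta)N\leq n\leq N$, every part of $\T_n$ contains at most one point of $P'$. In the same way, $G_2$ has distance at least $\delta\rho$ from all centres of these partitions. So for any $\eta>0$, Lemma~\ref{lem:centres} gives
\begin{equation}\label{eq:small}
|G_1|+|G_2|\leq2\eta N,
\end{equation}
provided that $\eps$ is small and $N$ is large.

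We now show that the points of $P'\setminus P$ force $G_1\cup G_2$ to be large. Let $z\in P'\setminus P$ have distance from $\partial\Omega$ larger than a suitable constant depending on $K$. We claim that some translate of $\delta B$ within bounded distance of $z$ lies in $G_1$ or in $G_2$.

Suppose that $z+\delta B\not\subseteq G_1$. Then there is $p\in P$ with $p-z=(1+10\delta)v$ for some $v\in K$. Put $y=z+13\delta v$. Both $p-y=(1-3\delta)v$ and $z-y=-13\delta v$ belong to $(1-3\delta)K$. Hence $y+\delta B\subseteq G_2$, which proves the claim.

At least $\delta N/2-1$ points of $P'\setminus P$ lie in regular parts of $\T_N$. These parts have volume $1$ and bounded diameter, so a ball of bounded radius contains boundedly many of these points. Thus all but $o(N)$ of them are far enough from $\partial\Omega$, and the translates of $\delta B$ that they provide have bounded overlap. It follows that $|G_1|+|G_2|\geq cN$ for large $N$, where $c>0$ depends only on $K$. This contradicts~\eqref{eq:small} for $\eta<c/2$.
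\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
The first assertion is Lemma~\ref{lem:sweep}. For the second, let $X$ be $f$-piercing with $f(m)=\gamma m^d+o(m^d)$. Clearly $\gamma\geq1$. Fix $\theta\in(0,1)$ and put
\[
\gamma'=(1+3\theta)^d\gamma,\qquad H_n=(\gamma'/n)^{1/d}.
\]
Take $A$ and $C$ from Lemma~\ref{lem:farey}, and add the unit vectors to $A$. If $n$ is large and $\frac{1+\theta}{H_n}\leq m\leq\frac{1+2\theta}{H_n}$, then $f(m)\leq n-1$. So for large $n$ we have the following property.
\begin{itemize}
\item[$(*)$] The points $x_1,\dots,x_{n-1}$ meet every cube $y+[0,H_n)^d\subseteq[0,1)^d$ such that $\|k\cdot y\|\geq CH_n$ for all $k\in A$.
\end{itemize}

Let $N$ be large and put $h=H_N$. Put $C_1=2C+4\max_{k\in A}\sum_i|k_i|$ and
\[
U=\{y\in[0,1)^d:\ \|k\cdot y\|\geq C_1h\text{ for all }k\in A\}.
\]
Then $|U|=1-O(h)$. For $n\leq N$, let $U_n$ be the set of those $y\in U$ for which $x_n$ is the first term of $X$ in $y+[0,h)^d$. By $(*)$, the sets $U_1,\dots,U_N$ partition $U$. Also $U_n\subseteq x_n-[0,h)^d$, so $|U_n|\leq h^d$.

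Suppose that $2^{-d}N\leq n\leq N$ and $U_n\neq\emptyset$. Then $h\leq H_n\leq2h$. Every cube of side $H_n$ in $x_n+[-h,h]^d$ has its lowest corner within $2h$ of a point of $U$ in the maximum metric. By the choice of $C_1$, property $(*)$ applies to each of these cubes. Lemma~\ref{lem:shrink}, translated by $x_n$, now shows that a subset of $x_n-[0,h)^d$ of volume at least $(2h-H_n)^d$ consists of positions $y$ whose cube is met by an earlier point. Hence
\[
|U_n|\leq h^d-(2h-H_n)^d=\frac{\gamma'}N\Big(1-\big(2-(n/N)^{-1/d}\big)^d\Big).
\]
This bound is also valid when $U_n$ is empty. Summing over $n$ and letting $N\to\infty$ gives $1\leq\gamma'/\lambda_d$. Letting $\theta\to0$ yields $\gamma\geq\lambda_d$.
\end{proof}

\section{Final remarks}\label{sec:final}

Let $\rho_d$ be the infimum of the numbers $\rho$ for which some infinite piercing sequence in $[0,1)^d$ has tiles of aspect ratio at most $\rho$ for all large $n$. Theorems~\ref{thm:main} and~\ref{thm:rigid} give $1<\rho_d\leq5$ for every $d\geq2$. We did not optimize the upper bound, and our proof of the lower bound gives no explicit value. What is $\rho_2$?

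Let $\gamma_d$ be the infimum of the numbers $\gamma$ for which there is an $f$-piercing sequence in $[0,1)^d$ with $f(m)=\gamma m^d+o(m^d)$. We have shown that $\lambda_d\leq\gamma_d\leq e$. The lower bound is exact for $d=1$. In high dimension it seems difficult to reuse the points of one grid in a slightly finer one, so we expect the upper bound to be closer to the truth.

\begin{conjecture}
We have $\lim_{d\to\infty}\gamma_d=e$.
\end{conjecture}

Finally, the prefixes of length $2^k$ of our piercing sequences are translated grids, so their discrepancy is far from optimal. Is there a piercing sequence in the square whose star discrepancy is $O((\ln n)^2/n)$? In another direction, is a sequence of independent uniform random points in the square piercing with positive probability?

\end{document}
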